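\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,text={160mm,230mm},centering]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A covering proof of the characterization of SRB measures]{A Covering Proof of the Characterization of SRB Measures for Random Dynamical Systems in a Banach Space}
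\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Zhao characterized the SRB measures of $C^2$ random dynamical systems in a separable Banach space by Pesin's entropy formula. We give a short proof of their theorem by covering arguments. It uses no increasing partition, no formula for conditional densities and no regularity of the unstable foliation. The proof also allows zero Lyapunov exponents, and it replaces the assumption of finite box-counting dimension by finiteness of the entropy.
\end{abstract}

\keywords{SRB measure, entropy formula, random dynamical system, Banach space, Hausdorff measure}
\subjclass[2020]{37A35, 37C40, 37H15, 37L55}
\maketitle

\section{Introduction and setting}

\subsection{Introduction}
An SRB measure is an invariant measure that is absolutely continuous along unstable manifolds. For a $C^2$ diffeomorphism of a compact manifold, this property holds exactly when the entropy equals the sum of the positive Lyapunov exponents. Ledrappier and Strelcyn \cite{LS} proved that SRB measures satisfy this formula. The converse is due to Ledrappier \cite{L} when no exponent vanishes, and to Ledrappier and Young \cite{LY85} in general.

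Random versions on compact manifolds were obtained in \cite{LY88,LQ,BL}. In infinite dimensions, Li and Shu proved the characterization for random systems in a Hilbert space \cite{LiShuH}, and Ruelle's inequality for random systems in a Banach space \cite{LiShuB}. Blumenthal and Young \cite{BY} proved the characterization for a single map of a Banach space. They assumed that no exponent vanishes, and expected this assumption to be removable. Luo and Zhao \cite{LZ} carried their result over to random systems, and it is this theorem that we reprove.

The proofs in \cite{BY,LZ} follow the classical plan. One shows that local unstable manifolds vary continuously and form measurable stacks, builds an increasing partition subordinate to them, and proves that this partition carries all the entropy. One then writes down a candidate density as an infinite product of Jacobians, which requires a Lipschitz theory of determinants in Banach spaces. Jensen's inequality identifies it with the density of the conditional measure. To allow zero exponents, \cite{LY85} also has to study unstable holonomies. Recent work in low regularity still rests on increasing partitions, combined with holonomies \cite{Tong} or with products of Jacobians \cite{DGT}.

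We use none of these steps. Call a set \emph{leafwise null} if it meets each unstable manifold in a set of zero volume. A measure is SRB exactly when it vanishes on such sets, and both implications are proved by counting.
\begin{itemize}
\item The points whose names of length $n$ are, infinitely often, much more probable than the inverse unstable Jacobian form a leafwise null set, by the Borel--Cantelli lemma. So the entropy $h$ of an SRB measure is at least the sum $\Lambda$ of the positive exponents.
\item On a suitable affine plane, the points that follow a typical orbit for $n$ steps have volume at least about $e^{n(h-\Lambda)}$. This gives $h\le\Lambda$. If a compact leafwise null set has positive measure, then repeated visits to it remove a fixed proportion of this volume each time, and $h<\Lambda$.
\end{itemize}
The only substantial results quoted in the argument are the multiplicative ergodic theorem and standard facts on entropy and Hausdorff measure. Ruelle's inequality is proved along the way, and the unstable manifold theorem serves only to interpret the definition of an SRB measure.

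Several ingredients are adapted from earlier work. Lemma \ref{Lem:sep} is Katok's argument \cite{K}. Lemma \ref{Lem:thin} is a measurable form of Ma\~n\'e's dimension estimate \cite{Mdim}; see also \cite{T}. Proposition \ref{Prop:lower} follows Ma\~n\'e's proof of Pesin's formula \cite{M}. Bounding volume from below by entropy goes back to Bowen and Ruelle \cite{BR}, Newhouse \cite{N} and Young \cite{Y}, and is used for escape rates in \cite{DWY}. Bowen balls of exponentially small radius come from Ben Ovadia and Rodriguez Hertz \cite{BR-H}; Lian and Zhang \cite{LianZhang} used their volumes to prove Ruelle's inequality for random systems on noncompact manifolds. The step that I have not seen elsewhere is Proposition \ref{Prop:gap}, which obtains an entropy gap directly from a leafwise null set by iterating Vitali's covering argument.

Section \ref{SEC:2} contains preliminaries on entropy and covers, and Section \ref{SEC:3} sets up Lyapunov norms. Section \ref{SEC:4} gives the geometric estimates. The main results are proved in Section \ref{SEC:5} for ergodic measures and in Section \ref{SEC:6} in general.

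\subsection{Settings and statements of the main results}
The setting is that of \cite{LZ}. Let $\bP$ be a completed Borel probability measure on a Polish space $\Omega$, and let $\te$ be an invertible, measure-preserving, ergodic transformation of $(\Omega,\bP)$. Let $(\cB,|\cdot|)$ be a separable Banach space. We consider a skew product
$$\Phi(\om,x)=(\te\om,f_\om x)$$
on $\Omega\times\cB$, and a $\Phi$-invariant Borel probability measure $\mu$ with marginal $\bP$. Write $f^n_\om=f_{\te^{n-1}\om}\circ\dots\circ f_\om$, and write $K_\om=\{x:(\om,x)\in K\}$ for the fibres of a set $K\subset\Omega\times\cB$.

\medskip\noindent\textbf{Basic assumptions.}
\begin{enumerate}
\item[(H1)] Every $f_\om$ is an injective $C^2$ map with injective derivatives, and $f_\om x$ is measurable in $\om$ for every $x$.
\item[(H2)] $\mu(A)=1$ for a set $A=\Phi(A)$ which is random compact, that is, $A_\om$ is compact and $\operatorname{dist}(x,A_\om)$ is measurable in $\om$. For some $r_0>0$, the $C^2$ norm of $f_\om$ on the open $r_0$-neighbourhood of $A_\om$ has integrable $\log^+$.
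\item[(H3)] $l_\alpha(\om,x):=\lim_n\frac1n\log|Df^n_\om(x)|_\alpha<0$ almost everywhere, where $|T|_\alpha$ is the Kuratowski measure of noncompactness of the image of the unit ball under $T$.
\end{enumerate}

\noindent\textbf{Two further conditions.} The following are used in \cite{LZ}.
\begin{enumerate}
\item[(H4)] Zero is not a Lyapunov exponent.
\item[(H5)] $\bP\{\om:A_\om\subset A_*\}>0$ for some compact set $A_*$ of finite box-counting dimension.
\end{enumerate}

Let $\lambda_1>\lambda_2>\cdots$ be the Lyapunov exponents and $m_1,m_2,\dots$ their multiplicities. Put
$$m=\sum_{\lambda_i>0}m_i,\qquad \Lambda=\sum_{\lambda_i>0}m_i\lambda_i .$$
These are invariant functions on $\Omega\times\cB$. Let $h(\mu|\bP)$ be the entropy of $\mu$ conditional on $\Omega$.

\begin{definition}\label{Def:SRB}
The measure $\mu$ is a \emph{random SRB measure} if $\lambda_1>0$ almost everywhere and its conditional measures on unstable manifolds are absolutely continuous with respect to volume. Section \ref{SEC:null} makes this precise.
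\end{definition}

\begin{maintheorem}\label{Thm:A}
Under (H1)--(H3), every random SRB measure $\mu$ satisfies
\begin{equation}\label{eq:Pesin}
h(\mu|\bP)=\int\Lambda\,d\mu .
\end{equation}
\end{maintheorem}

\begin{maintheorem}\label{Thm:B}
Assume (H1)--(H3), that $\lambda_1>0$ almost everywhere, and that \eqref{eq:Pesin} holds. If $h(\mu|\bP)<\infty$, then $\mu$ is a random SRB measure. The entropy is finite whenever (H5) holds or $\mu$ is ergodic.
\end{maintheorem}

Theorem \ref{Thm:A} is the first main theorem of \cite{LZ}. Theorem \ref{Thm:B} contains the second, which assumes both (H4) and (H5). From now on we assume (H1)--(H3) and that $\lambda_1>0$ almost everywhere.

\medskip\noindent\textbf{Guide to notation.}
\begin{itemize}
\item We write $z=(\om,x)$ and $z_k=\Phi^kz=(\te^k\om,x_k)$. For any $y$ in the fibre over $\om$ and $k\ge0$, we put $y_k=f^k_\om y$. The point $y_{-k}$ is the preimage of $y$ under $f^k_{\te^{-k}\om}$, which is unique if it exists.
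\item $d_n(y,y')=\max_{0\le k\le n}|y_k-y'_k|$, and $B(x,r)$ is a closed ball in $\cB$.
\item $T_z=Df_\om(x)$ and $T^k_z=Df^k_\om(x)$.
\item We take $r_0\le1$, and $M(\om)$ is the larger of $e$ and the $C^2$ norm in (H2). Thus $\log M$ is integrable.
\item Invariant null sets are discarded freely. In particular we take $A$, $\Phi^{\pm1}|_A$ and the functions defined on $A$ to be Borel.
\end{itemize}

\section{Preliminaries}\label{SEC:2}

\subsection{Conditional entropy}
Let $\mu_\om$ be the conditional measures of $\mu$ on the fibres. For a countable measurable partition $\xi$, put
$$\xi^n=\bigvee_{k=0}^{n-1}\Phi^{-k}\xi,\qquad I^\xi_n(z)=-\log\mu_\om(\xi^n(z)_\om).$$
If $I^\xi_1$ is integrable, then $h(\mu|\bP,\xi)=\lim_n\frac1n\int I^\xi_n\,d\mu$, and $h(\mu|\bP)$ is the supremum of these numbers. We use three standard facts; see \cite{Bo,D,KL,LQ}.
\begin{enumerate}
\item[(E1)] The supremum may be taken over finite partitions.
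\item[(E2)] If $\mu$ is ergodic and $\xi$ is finite, then $\frac1nI^\xi_n\to h(\mu|\bP,\xi)$ almost everywhere.
\item[(E3)] If $\mu=\int\nu\,d\hat\mu(\nu)$ is the ergodic decomposition, then almost every $\nu$ has marginal $\bP$, and $h(\mu|\bP)=\int h(\nu|\bP)\,d\hat\mu(\nu)$.
\end{enumerate}

\begin{lemma}\label{Lem:sep}
Let $\mu$ be ergodic, $\mu(G)>0$ and $h'<h(\mu|\bP)$. There are $\om$ and $\rho\in(0,r_0)$ such that, for all large $n$, the fibre $G_\om$ contains at least $e^{nh'}$ points at mutual $d_n$-distance greater than $\rho$.
\end{lemma}
\begin{proof}
Choose a finite partition $\xi$ and $\gamma>0$ with $h(\mu|\bP,\xi)>h'+2\gamma$. Choose $\beta>0$ so small that, for large $n$, at most $e^{\gamma n}$ words of length $n$ in the alphabet $\xi$ differ from a given word in at most $2\beta n$ places. Take a compact subset of each atom so that their union $C$ has measure greater than $1-\beta$. For some $\rho\in(0,r_0)$, points of $C$ in the same fibre and in different atoms are more than $\rho$ apart.

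By (E2) and Birkhoff's theorem, there are $n_0$ and a set $G'\subset G$ of positive measure with the following property. For $z\in G'$ and $n\ge n_0$, we have $I^\xi_n(z)\ge n(h'+2\gamma)$, and at most $\beta n$ of $z_0,\dots,z_{n-1}$ lie outside $C$. Fix $\om$ with $\mu_\om(G'_\om)>0$. For large $n$, a closed $d_n$-ball of radius $\rho$ in $G'_\om$ meets at most $e^{\gamma n}$ atoms of $\xi^n$, so its $\mu_\om$-measure is at most $e^{-n(h'+\gamma)}$. Such balls around a maximal separated set cover $G'_\om$. That set therefore has at least $\mu_\om(G'_\om)e^{n(h'+\gamma)}$ points.
\end{proof}

\subsection{Induced volumes}
Let $\cH^m$ be the $m$-dimensional Hausdorff outer measure on $\cB$, formed with the gauge $(\operatorname{diam}/2)^m$. A $c$-Lipschitz map increases it by a factor of at most $c^m$. On an $m$-dimensional $C^1$ submanifold it has the same null sets as the induced volume of \cite{BY,LZ}, namely the sets that are Lebesgue null in charts. We use two classical facts.
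\begin{enumerate}
\item[(V1)] In an $m$-dimensional normed space, $\cH^m$ is the Haar measure that gives mass one to the unit ball \cite{Bu}, \cite[Lemma 6]{Ki}.
\item[(V2)] Let $\sigma$ be a finite Borel measure on $\cB$. The set of $x$ with $\limsup_k2^{km}\sigma(B(x,2^{-k}))=\infty$ is $\cH^m$-null, and on its complement $\sigma\ll\cH^m$ \cite[2.10.19]{F}.
\end{enumerate}

\subsection{Sets of finite dimension}
Call a measurable set $K\subset A$ \emph{$d$-thin} if, for all $\om$ and all $n\ge1$, the fibre $K_\om$ is a union of at most $e^{dn}$ sets of diameter at most $e^{-n}$. Call it \emph{thin} if it is $d$-thin for some $d$. The next lemma takes the place of (H5).

\begin{lemma}\label{Lem:thin}
Countably many thin sets cover almost all of $A$.
\end{lemma}
\begin{proof}
By (H3), it suffices to cover the invariant set $X=\{l_\alpha<-2a\}$ for each rational $a\in(0,\frac12)$. Given positive integers $q$ and $\kappa$, call $z$ \emph{good} if, for every $s\le1/\kappa$, the set $f^q_\om B(x,s)$ is a union of $\kappa$ sets of diameter at most $e^{-2aq}s$. Goodness is measurable. Indeed, a set has such a decomposition if and only if all its finite subsets do, so by continuity countably many radii and points suffice to test it.

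By the definition of $l_\alpha$ and differentiability at $x$, almost every $z\in X$ is good when $q$ is large and $\kappa$ is large in terms of $z$ and $q$. Let $\psi(z)=0$ if $z$ is good, and $\psi(z)=2\log M(\om)$ otherwise. Then $\int_X\psi\,d\mu\to0$ as $\kappa\to\infty$ and then $q\to\infty$. Hence, for almost every $z\in X$, some choice of $q,\kappa$ makes the Birkhoff average of $\psi$ at $z$ less than $a$. For some positive integer $c$ we then have
\begin{equation}\label{eq:good}
\sum_{k=0}^{t-1}\psi(z_k)\le c+at\quad\text{for all }t\ge0,\qquad \sum_{k=1}^{q}2\log M(\te^{-k}\om)\le c .
\end{equation}
Fix $q,\kappa,c$ and a ball of diameter $s_0=e^{-2c}r_0/(2\kappa)$ in $\cB$. Let $Q$ be the set of $z\in A$ that satisfy \eqref{eq:good} and have $x$ in this ball. Countably many such sets cover almost all of $X$.

We claim that each fibre of $Q\cap\Phi^nQ$ is a union of $(2\kappa)^n$ sets of diameter at most $e^{-an}$. Divide a fibre of $Q\cap\Phi^{-n}Q$ into $2^n$ classes according to which of $z_0,\dots,z_{n-1}$ are good, and follow one class forward. Suppose that at time $t<n$ its image has been cut into pieces of diameter at most $s_t$.
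\begin{itemize}
\item If $t$ is a good time and $t+q\le n$, pass to time $t+q$. Cut the image of each piece into $\kappa$ pieces, with $s_{t+q}=e^{-2aq}s_t$.
\item Otherwise pass to time $t+1$ without cutting, with $s_{t+1}=e^{-2a}M(\te^t\om)^2s_t$. This is at least $M(\te^t\om)s_t$.
\end{itemize}
The second case occurs only at times that are not good or are among the last $q$. So \eqref{eq:good}, applied at $z$ and at $z_n$, gives $s_t\le s_0e^{2c-at}=e^{-at}r_0/(2\kappa)$ throughout. This bound justifies each step and proves the claim.

Almost every point of $Q$ returns to $Q$ in backward time with positive frequency. For some $n_0$ it therefore lies in
$$K=Q\cap\bigcap_{n\ge n_0}\ \bigcup_{j=n}^{2n}\Phi^jQ .$$
For $n\ge n_0$, each fibre of $K$ is a union of $(n+1)(2\kappa)^{2n}$ sets of diameter at most $e^{-an}$. Thus $K$ is thin.
\end{proof}

\section{Multiplicative ergodic theorem}\label{SEC:3}

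A measurable function $C:A\to[1,\infty)$ is \emph{tempered} if $\frac1k\log C(z_k)\to0$ as $k\to\pm\infty$, almost everywhere. By Birkhoff's theorem, $M$ is tempered. So is every $C$ for which $\log C-\log C\circ\Phi$ is bounded above by an integrable function \cite[Lemmas 8 and 9]{W}.

\subsection{Oseledets splitting}
The cocycle $T_z$ is injective and strongly measurable, and $\log^+|T_z|$ is integrable. In view of (H3), the theorem of Lian and Lu gives the following.

\begin{theorem}[\cite{LL}]\label{Thm:MET}
On an invariant set $\Gamma\subset A$ of full measure, each point has finitely many positive exponents $\lambda_1>\dots>\lambda_r$ and a splitting into closed subspaces
$$\cB=E^u(z)\oplus E^{cs}(z),\qquad E^u(z)=E_1(z)\oplus\dots\oplus E_r(z),$$
with these properties.
\begin{enumerate}
\item[(a)] $\dim E_i=m_i<\infty$ and $T_zE_i(z)=E_i(z_1)$. For nonzero $v\in E_i(z)$, we have $\frac1k\log|T^k_zv|\to\lambda_i$ as $k\to\pm\infty$. Negative iterates are the inverses along $E^u$.
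\item[(b)] $T_zE^{cs}(z)\subset E^{cs}(z_1)$ and $\limsup_{k\to\infty}\frac1k\log\big|T^k_z|_{E^{cs}(z)}\big|\le0$.
\item[(c)] The functions $r,\lambda_i,m_i$ are measurable and invariant. The projections $\pi_i,\pi^u,\pi^{cs}$ of the splitting are strongly measurable and have tempered norms.
\end{enumerate}
\end{theorem}

For $\ep>0$, let $C_\ep(z)$ be the least constant such that
\begin{equation}\label{eq:C}
\big|T^k_z|_{E_i(z)}\big|\le C_\ep(z)e^{k\lambda_i+|k|\ep}\quad(k\in\Z,\ i\le r),\qquad
\big|T^k_z|_{E^{cs}(z)}\big|\le C_\ep(z)e^{k\ep}\quad(k\ge0).
\end{equation}
It is finite by (a) and (b). The identity $T^k_z=T^{k-1}_{z_1}T_z$ gives $C_\ep(z)\le e^\ep M(\om)C_\ep(z_1)$, so $C_\ep$ is tempered.

\subsection{Lyapunov norms}
For an integer $m\ge1$ and a rational $\lambda>0$, let $\Gamma(m,\lambda)$ be the set where $\dim E^u=m$ and all positive exponents are at least $2\lambda$. These countably many invariant sets cover $\Gamma$. Until the end of Section \ref{SEC:4} we work on one of them. Put $\ep_0=\lambda/8$, and let $\ep\in(0,\ep_0]$ be a rational parameter.

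\begin{lemma}\label{Lem:chart}
There are a measurable family of norms $\|v\|_z=\max\{\|\pi^uv\|_z,\|\pi^{cs}v\|_z\}$, a tempered function $L$, and maps $F_z:(\cB,\|\cdot\|_z)\to(\cB,\|\cdot\|_{z_1})$ with the following properties, where $B_z(s)=\{y:\|y-x\|_z\le s\}$.
\begin{enumerate}
\item[(a)] $|v|\le(2/r_0)|v|\le\|v\|_z\le L(z)|v|$.
\item[(b)] $\|T_zv\|_{z_1}\ge(e^\lambda+\ep)\|v\|_z$ on $E^u(z)$, and $\|T_zv\|_{z_1}\le(e^{3\ep}-\ep)\|v\|_z$ on $E^{cs}(z)$.
\item[(c)] $F_z=f_\om$ on $B_z(1)$. The map $F_z-T_z$ is $\ep$-Lipschitz on $\cB$, and $\ep s$-Lipschitz on $B_z(s)$ for $s\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
This is the usual construction of Lyapunov charts, rescaled to radius one. Put
\begin{equation}\label{eq:norm}
|v|'_z=\max\Big\{\sup_{k\ge0}e^{3\lambda k/2}|T_z^{-k}\pi^uv|,\ \sup_{k\ge0}e^{-\ep k}|T^k_z\pi^{cs}v|\Big\}.
\end{equation}
By \eqref{eq:C}, we have $\frac12|v|\le|v|'_z\le C'(z)|v|$ with $C'$ tempered. In these norms $T_z$ expands $E^u$ by at least $e^{3\lambda/2}$ and $E^{cs}$ by at most $e^\ep$. Set
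$$\ell(z)=\frac{8e^\ep}{\ep r_0}\,\sup_{k\in\Z}e^{-\ep|k|}M(\te^k\om)C'(z_{k+1}),\qquad \|v\|_z=\ell(z)|v|'_z,\qquad L=\ell C'.$$
Since $e^{-\ep}\le\ell(z_1)/\ell(z)\le e^\ep$, the function $L$ is tempered, and (a) and (b) follow.

Let $R(v)=f_\om(x+v)-x_1-T_zv$. For $\|v\|_z\le s\le1$ we have $|DR(v)w|\le M(\om)|v||w|$, and so
$$\|DR(v)w\|_{z_1}\le\frac{4\ell(z_1)C'(z_1)M(\om)}{\ell(z)^2}\,s\|w\|_z\le\frac{\ep s}2\|w\|_z .$$
Extend $R$ from the unit ball of $\|\cdot\|_z$ to $\cB$ by composing it with the radial retraction, which is $2$-Lipschitz. With this extension, $F_z(x+v)=x_1+T_zv+R(v)$ satisfies (c).
\end{proof}

Write $F^n_z=F_{z_{n-1}}\circ\dots\circ F_z$. We omit base points from norms and projections when they are clear. Taking $\ep=\ep_0$, define the \emph{uniformity sets}
$$\Gamma_{L_0}=\{z\in\Gamma(m,\lambda):L(z_k)\le L_0e^{\lambda|k|/2}\text{ for all }k\in\Z\},\qquad L_0=1,2,\dots$$
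They exhaust $\Gamma(m,\lambda)$.

Let $\cH_z$ be the $m$-dimensional Hausdorff measure of the norm $\|\cdot\|_z$, so that $\cH^m\le\cH_z\le L(z)^m\cH^m$. Define $J_n(z)$ by $\cH_{z_n}(T^n_zV)=J_n(z)\cH_z(V)$ for $V\subset E^u(z)$. This is a multiplicative cocycle. It is measurable, as one sees from (V1) in a measurable basis of $E^u$.

\begin{lemma}\label{Lem:J}
$\frac1n\log J_n(z)\to\Lambda(z)$ almost everywhere.
\end{lemma}
\begin{proof}
Let $Q_z$ be the sum of the $|\cdot|$-unit balls of the spaces $E_i(z)$. It is comparable with the $\|\cdot\|_z$-unit ball of $E^u(z)$ up to a tempered scalar factor. Apply \eqref{eq:C}, for every $\ep$, at $z$ with $k=n$ and at $z_n$ with $k=-n$. Up to a scalar factor $e^{o(n)}$, the set $T^n_zQ_z$ is then comparable with the set obtained from $Q_{z_n}$ by dilating each $E_i(z_n)$ by $e^{n\lambda_i}$. This dilation has determinant $e^{n\Lambda}$.
\end{proof}

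\section{Nonuniform hyperbolic theory}\label{SEC:4}

\subsection{Distortion properties}
A vector $v$ is \emph{horizontal at $z$} if $\|\pi^{cs}v\|_z\le\|\pi^uv\|_z$. A set $V\subset\cB$ is horizontal if all differences of its points are. Then $\pi^u$ is an isometry on $V$, and so
\begin{equation}\label{eq:iso}
\cH_z(V)=\cH_z(\pi^uV).
\end{equation}
No smoothness is required of a horizontal set.

\begin{lemma}\label{Lem:hor}
Let $V$ be horizontal at $z$.
\begin{enumerate}
\item[(a)] For all $y,y'\in\cB$, we have $\|\pi^{cs}(F_zy-F_zy')\|\le e^{3\ep}\|y-y'\|$.
\item[(b)] $F_zV$ is horizontal at $z_1$, and $F_z$ expands distances on $V$ by at least $e^\lambda$. If $\pi^uV=E^u(z)$, then $\pi^uF_zV=E^u(z_1)$.
\item[(c)] Suppose that $F^k_zV\subset B_{z_k}(s_k)$ with $s_k\le1$ for $0\le k<n$, and put $\sigma=\sum_{k<n}s_k$. Then
$$e^{-m\sigma}J_n(z)\cH_z(V)\le\cH_{z_n}(F^n_zV)\le e^{m\sigma}J_n(z)\cH_z(V).$$
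\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{Lem:chart} gives (a). It also gives $\|\pi^u(F_zy-F_zy')\|\ge e^\lambda\|y-y'\|$ when $y-y'$ is horizontal. This proves the first sentence of (b).

For $u\in\pi^uV$, let $y(u)$ be the point of $V$ that projects to $u$. Then
$$\pi^uF_zy(u)=T_z(u+\varphi(u)),\qquad \varphi(u)=(T_z|_{E^u(z)})^{-1}\pi^u(F_z-T_z)y(u).$$
The Lipschitz constant of $\varphi$ is at most $\ep e^{-\lambda}\le\frac12$. If $\pi^uV=E^u(z)$, then $\mathrm{id}+\varphi$ is onto by the contraction principle, which completes (b). If $V\subset B_z(s)$ with $s\le1$, then $\varphi$ is $\frac s2$-Lipschitz, so $\mathrm{id}+\varphi$ changes distances by factors between $e^{-s}$ and $e^s$. With \eqref{eq:iso}, this is (c) for $n=1$. The general case follows by iteration.
\end{proof}

\subsection{Unstable manifolds}
The \emph{unstable manifold}, or \emph{leaf}, of $z$ is
$$W^u(z)=\Big\{y:\ y_{-k}\text{ exists for all }k\ge0,\ \limsup_{k\to\infty}\tfrac1k\log|y_{-k}-x_{-k}|<0\Big\}.$$
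Two leaves in the same fibre are equal or disjoint. By the unstable manifold theorem \cite[Chapter 9]{LL}, \cite{VR}, $W^u(z)$ is an injectively immersed $C^1$ manifold of dimension $m$. Our estimates need only the following lemma. Put
\begin{gather*}
\varrho(y,y')=\sup_{k\ge0}e^{\lambda k}|y_{-k}-y'_{-k}|,\\
W_\ep(z)=\{y\in W^u(z):y_{-k}\in B_{z_{-k}}(e^{-4\ep k})\text{ for all }k\ge0\}.
\end{gather*}

\begin{lemma}\label{Lem:leaf}
\begin{enumerate}
\item[(a)] $W_\ep(z)$ is horizontal at $z$, and $\varrho(y,y')\le\|y-y'\|_z$ on it.
\item[(b)] $\varrho$ is finite on $W^u(z)$ and makes it a separable metric space.
\item[(c)] If $z\in\Gamma_{L_0}$ and $\varrho(x,y)\le1/L_0$, then $y\in W_{\ep_0}(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $y,y'\in W_\ep(z)$ and $w_k=y_{-k}-y'_{-k}$. If some $w_j$ is not horizontal, then neither is any $w_k$ with $k\ge j$, by Lemma \ref{Lem:hor}(b). Lemma \ref{Lem:hor}(a) then gives $\|w_j\|\le e^{3\ep(k-j)}\|w_k\|\to0$, so $w_j=0$, a contradiction. Thus all $w_k$ are horizontal, and $|w_k|\le\|w_k\|\le e^{-\lambda k}\|w_0\|$.

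(b) For every $\ep$ the function $L$ is tempered. So $W^u(z)$ is the union of the sets $f^j_{\te^{-j}\om}W_\ep(z_{-j})$ over $j\ge0$ and rational $\ep\le\ep_0$. By (a), each of them contains $x$, has finite $\varrho$-distances, and is a $\varrho$-continuous image of a subset of the separable space $\cB$.

(c) We have $\|y_{-k}-x_{-k}\|\le e^{\lambda k/2}e^{-\lambda k}=e^{-4\ep_0k}$.
\end{proof}

By (b), backward convergence on a leaf has rate at least half the smallest positive exponent. So our leaves are the same as those of \cite{LZ}, which are described there by a fixed smaller rate.

\subsection{Shadows on a plane}
An $m$-dimensional subspace $E$ is \emph{$\ep$-flat at $z$} if $\|\pi^{cs}v\|_z\le\frac12\|\pi^uv\|_z$ for all $v\in E$, in the norm with parameter $\ep$. Every plane $D=b+E$ is then horizontal at $z$, with $\pi^uD=E^u(z)$. By \eqref{eq:norm}, an $\ep$-flat subspace is also $\ep_0$-flat. The \emph{shadow} of $z$ on $D$ is
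$$Y_n(z,D)=\{y\in D:d_n(x,y)\le e^{-\ep n}\}.$$

\begin{lemma}\label{Lem:shadow}
There is a measurable, almost everywhere finite function $n(z)$ with the following property. If $n\ge n(z)$, the subspace $E$ is $\ep$-flat at $z$, and $|b-x|\le e^{-5\ep n}$, then
$$\cH^m(Y_n(z,b+E))\ge e^{-n(\Lambda(z)+2m\ep)}.$$
\end{lemma}
\begin{proof}
Let $D=b+E$. By Lemma \ref{Lem:hor}(b), $\pi^uF^n_z$ maps $D$ bijectively onto $E^u(z_n)$. Let $y^*\in D$ be the point sent to $\pi^ux_n$, and put $w_k=F^k_zy^*-x_k$ for $0\le k\le n$. No $w_k$ is a nonzero horizontal vector, since otherwise $w_n$ would be one too. Hence $\|w_k\|=\|\pi^{cs}w_k\|$, and Lemma \ref{Lem:hor}(a) gives $\|w_k\|\le e^{3\ep k}\|w_0\|$.

Since $w_0-(b-x)\in E$, flatness gives $\|w_0\|-\|b-x\|\le\frac12(\|w_0\|+\|b-x\|)$, that is, $\|w_0\|\le3\|b-x\|$. So for large $n$,
$$\|w_k\|\le3L(z)e^{-2\ep n}\le\tfrac12e^{-\ep n}\qquad(0\le k\le n).$$
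Let $V=\{y\in D:\|\pi^u(F^n_zy-x_n)\|\le\frac12e^{-\ep n}\}$. By Lemma \ref{Lem:hor}(b), $F^k_zV$ lies within $\frac12e^{-\ep n}$ of $F^k_zy^*$, and hence in $B_{z_k}(e^{-\ep n})$, for $0\le k\le n$. Thus $F^k_z=f^k_\om$ on $V$, and $V\subset Y_n(z,D)$. By Lemma \ref{Lem:hor}(c), \eqref{eq:iso} and (V1),
$$\cH^m(V)\ge L(z)^{-m}\exp(-mne^{-\ep n})\,\big(\tfrac12e^{-\ep n}\big)^m/J_n(z).$$
Lemma \ref{Lem:J} completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{SEC:5}

\subsection{Leafwise null sets}\label{SEC:null}
A measurable set $Z\subset\Gamma$ is \emph{leafwise null} if
$$\cH^{m(z)}(Z_\om\cap W^u(z))=0\qquad\text{for every }z=(\om,x)\in Z.$$
Measurable subsets of such a set are again leafwise null. A \emph{plaque partition} is a measurable partition $\eta$ of a measurable set $S\subset\Gamma$ such that, after removal of a null set, each atom lies in one leaf and each leaf contains at most countably many atoms. Let $\mu^\eta_z$ be the conditional measures of $\mu|_S$ on the atoms, regarded as measures on $\cB$.

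\begin{lemma}\label{Lem:null}
Let $\eta$ be a plaque partition of $S$. Then $\mu^\eta_z\ll\cH^{m(z)}$ for almost every $z\in S$ if and only if $\mu$ vanishes on the leafwise null subsets of $S$.
\end{lemma}
\begin{proof}
A leafwise null set meets each atom in a set of zero volume. If the conditional measures are absolutely continuous, it is therefore $\mu$-null. Conversely, consider the measurable set
$$Z=\Big\{z\in S:\limsup_{k\to\infty}2^{km(z)}\mu^\eta_z(B(x,2^{-k}))=\infty\Big\}.$$
By (V2) it meets each atom, and hence each leaf, in a set of zero volume. So $\mu(Z)=0$, and almost every $\mu^\eta_z$ vanishes on $Z_\om$. By (V2) again, these measures are absolutely continuous.
\end{proof}

Conditional measures on unstable manifolds are customarily taken with respect to a partition subordinate to $W^u$ or, as in \cite[Definition 5.1]{LZ}, with respect to the partitions of unstable stacks into local leaves. These are plaque partitions, because each atom contains a nonempty open subset of its leaf. In either convention, countably many of the underlying sets cover almost all of $\Gamma$. By Lemma \ref{Lem:null}, Definition \ref{Def:SRB} therefore says the same thing in both:
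\begin{equation}\label{eq:SRB}
\mu\text{ is a random SRB measure}\iff\mu(Z)=0\text{ for every leafwise null set }Z.
\end{equation}

\begin{remark}
We shall not need plaque partitions again, but they are easy to construct. By Lusin's theorem, almost all of $\Gamma$ is covered by countably many compact sets $S\subset\Gamma_{L_0}$ on which every $\Phi^{-k}$ is continuous and whose fibres have diameter at most $1/(2L_0^2)$. Relate two points of $S$ if they lie in the same fibre and $\varrho\le1/L_0$. By Lemma \ref{Lem:leaf}(a),(c), this forces $\varrho\le1/(2L_0)$, so it is an equivalence relation. It is closed, so its classes form a measurable partition. By Lemma \ref{Lem:leaf}(b), each leaf contains at most countably many classes.
\end{remark}

\subsection{From the SRB property to the entropy formula}
The lower bound for the entropy does not require ergodicity.

\begin{proposition}\label{Prop:lower}
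If $\mu$ is a random SRB measure, then $h(\mu|\bP)\ge\int\Lambda\,d\mu$.
\end{proposition}
\begin{proof}
Let $K$ be a $d$-thin subset of a uniformity set $\Gamma_{L_0}$. We use the norms with parameter $\ep_0$.

\emph{Step 1: a partition of finite entropy.} Enumerate the finite tuples from a countable dense subset of $\cB$. Given $j\ge1$ and $\om$, take the first tuple with at most $e^{dj}$ terms such that the balls of radius $2e^{-j}$ around its terms cover $\mu_\om$-almost all of $K_\om$. For $z\in K$, let $\iota_j(z)\le e^{dj}$ be the position of the first ball that contains $x$. This function is measurable.

Let $\tau$ be the first return time to $K$, and put
$$j(z)=\Big\lceil\log(4L_0)+\sum_{k=0}^{\tau(z)-1}\big(\lambda+\log M(\te^k\om)\big)\Big\rceil\qquad(z\in K).$$
By Kac's formula, $\int_Kj\,d\mu<\infty$. Let $\xi$ consist of the complement of $K$ and the level sets of $z\mapsto(j(z),\iota_{j(z)}(z))$ in $K$. An integrable function with values in the positive integers has finite entropy, and the labels $\iota$ add at most $d\int_Kj\,d\mu$. So $\xi$ has finite entropy.

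If $z\in K$ and $(\om,y)\in\xi(z)$, then $|y-x|\le4e^{-j(z)}$. Induction on $k$ gives $|y_k-x_k|\le e^{-\lambda\tau(z)}/L_0$, and hence $y_k\in B_{z_k}(1)$, for $0\le k\le\tau(z)$. Repeating this at each return to $K$, we get
\begin{equation}\label{eq:stay}
f^k_\om(\xi^n(z)_\om)\subset B_{z_k}(1)\qquad(z\in K,\ n\ge1,\ 0\le k\le n).
\end{equation}

\emph{Step 2: a leafwise null set.} Let
$$Z^n=\{z\in K:J_n(z)\,\mu_\om(\xi^n(z)_\om)\ge n^2\},\qquad Z=\limsup_{n\to\infty}Z^n.$$
By Lemma \ref{Lem:leaf}(b), the intersection of $K_\om$ with a leaf is a countable union of sets of $\varrho$-diameter at most $1/L_0$. Let $W$ be one of them. Take $x\in W\cap Z^n_\om$, and put $z=(\om,x)$ and $V=W\cap\xi^n(z)_\om$.

By Lemma \ref{Lem:leaf}(a),(c), $V$ is horizontal at $z$. By \eqref{eq:stay} and Lemma \ref{Lem:hor}(b), we have $F^k_zV\subset B_{z_k}(e^{-\lambda(n-k)})$ for $0\le k\le n$. In particular $\cH_{z_n}(F^n_zV)\le1$. With $C=\exp(m/(e^\lambda-1))$, Lemma \ref{Lem:hor}(c) gives
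$$\cH^m(V)\le C/J_n(z)\le Cn^{-2}\mu_\om(\xi^n(z)_\om).$$
Summing over the atoms of $\xi^n$ that meet $W\cap Z^n_\om$, we obtain $\cH^m(W\cap Z^n_\om)\le Cn^{-2}$. By the Borel--Cantelli lemma, $\cH^m(W\cap Z_\om)=0$. Thus $Z$ is leafwise null.

\emph{Step 3: conclusion.} By \eqref{eq:SRB}, $\mu(Z)=0$. Lemma \ref{Lem:J} now gives $\liminf_n\frac1nI^\xi_n\ge\Lambda$ almost everywhere on $K$. By Lemma \ref{Lem:thin}, a sequence $K_1,K_2,\dots$ of such sets covers almost all of $\Gamma$. Let $\xi_1,\xi_2,\dots$ be their partitions. Refining a partition increases $I_n$, so Fatou's lemma gives
$$h(\mu|\bP)\ge h(\mu|\bP,\xi_1\vee\dots\vee\xi_i)\ge\int_{K_1\cup\dots\cup K_i}\Lambda\,d\mu .$$
Let $i\to\infty$.
\end{proof}

For the rest of Section \ref{SEC:5}, $\mu$ is ergodic. Then $\Lambda$ is a finite constant, and we fix a set $\Gamma(m,\lambda)$ of full measure.

\begin{lemma}\label{Lem:vol}
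Let $G$ be a $d$-thin set of positive measure, let $h'<h(\mu|\bP)$, and let $\ep\in(0,\ep_0]$ be rational. There is $\om$ such that, for all large $n$, one can find a plane $D=b+E$ and a finite set $S\subset G_\om\cap B(b,e^{-5\ep n})$ with the following properties. The subspace $E$ is $\ep$-flat at $(\om,x)$ for all $x\in S$, and the set $Y=\bigcup_{x\in S}Y_n((\om,x),D)$ satisfies
\begin{equation}\label{eq:vol}
\cH^m(Y)\ge\exp\big(n(h'-\Lambda-(6d+2m)\ep)\big).
\end{equation}
\end{lemma}
\begin{proof}
Approximating a basis of $E^u(z)$ by vectors from a countable dense set gives a subspace that is $\ep$-flat at $z$. After shrinking $G$, we may therefore assume that one subspace $E$ is $\ep$-flat at all its points. We may also assume that $n(z)$ in Lemma \ref{Lem:shadow} is bounded on $G$.

Take $\om$, $\rho$ and the $e^{nh'}$ separated points of Lemma \ref{Lem:sep}. For large $n$, the fibre $G_\om$ is a union of at most $e^{6d\ep n}$ sets of diameter at most $e^{-5\ep n}$. One of them contains a finite set $S$ of at least $e^{n(h'-6d\ep)}$ of these points. Choose $b\in S$. The shadows of the points of $S$ on $b+E$ are disjoint once $2e^{-\ep n}<\rho$, and Lemma \ref{Lem:shadow} applies to each of them.
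\end{proof}

For large $n$, the set $Y$ lies in the unit ball of $D$ around $b$, so $\cH^m(Y)\le1$. Choose $G$ by Lemma \ref{Lem:thin}, and let $\ep\to0$ and $h'\to h(\mu|\bP)$ in \eqref{eq:vol}. This gives Ruelle's inequality.

\begin{corollary}\label{Cor:Ruelle}
If $\mu$ is ergodic, then $h(\mu|\bP)\le\Lambda$.
\end{corollary}

Together with Proposition \ref{Prop:lower}, this proves Theorem \ref{Thm:A} for ergodic measures.

\subsection{From the entropy formula to the SRB property}
By \eqref{eq:SRB}, the next proposition is the ergodic case of Theorem \ref{Thm:B}. Its proof improves the bound $\cH^m(Y)\le1$ by an exponential factor whose rate does not depend on $\ep$.

\begin{proposition}\label{Prop:gap}
If $\mu$ is ergodic and some leafwise null set has positive measure, then $h(\mu|\bP)<\Lambda$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lem:thin} and Lusin's theorem, there is a compact, leafwise null, $d$-thin set $K\subset\Gamma_{L_0}$ of positive measure on which every $\Phi^{-k}$ is continuous. In this proof $\|\cdot\|_z$, $L$, $F_z$ and $J_n$ always have parameter $\ep_0$. Put
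$$s=\frac1{6L_0},\qquad C=\exp\Big(m+\frac m{1-e^{-\lambda/2}}\Big),\qquad \gamma=16^{-1/\mu(K)},\qquad \beta=\frac\gamma C\Big(\frac s{L_0}\Big)^m .$$

\emph{Step 1: a finite past already confines $K$ to a small set.} For $z\in K$ and $N\ge1$, let $K(z,N)$ be the set of points of $\cB$ within distance $e^{-\lambda N}$ of some $x'\in K_\om$ that satisfies
$$|x'_{-k}-x_{-k}|\le e^{-\lambda k}\qquad(0\le k\le N).$$
We claim that, for some $N$, each of the sets $K(z,N)$, $z\in K$, can be covered by countably many balls whose radii satisfy $\sum r_i^m<\beta$.

Suppose not, and choose a counterexample $z^N$ for each $N$. Along a subsequence, $z^N\to z=(\om,x)\in K$. Since $K$ is leafwise null, $K_\om\cap W^u(z)$ lies in a union $O$ of open balls with $\sum r_i^m<\beta$. Hence there are points $y^N\in K(z^N,N)\setminus O$. By compactness of $K$ and continuity of $\Phi^{-k}$, a further subsequence of $y^N$ converges to a point $x'\in K_\om\setminus O$ with $|x'_{-k}-x_{-k}|\le e^{-\lambda k}$ for all $k\ge0$. But then $x'\in K_\om\cap W^u(z)\subset O$. This contradiction proves the claim. Fix such an $N$.

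\emph{Step 2: the loss of volume at one visit to $K$.} Now let $h'<h(\mu|\bP)$, and let $\ep\in(0,\ep_0]$ be rational. By temperedness and Birkhoff's theorem, there are $n_0$ and a set $G\subset K$ of positive measure such that
\begin{equation}\label{eq:typ}
\max_{0\le k\le n}L(z_k)\le\frac{e^{\ep n}}{2n},\qquad \#\{t\in[N,n]:z_t\in K\}\ge\frac{\mu(K)n}2\qquad(z\in G,\ n\ge n_0).
\end{equation}
Let $n\ge n_0$ be large, with $e^{-\ep n}\le e^{-\lambda N}/3$, and take $\om$, $D=b+E$, $S$ and $Y$ from Lemma \ref{Lem:vol}. For $0\le t\le n$, define a metric on $D$ and its open balls by
$$\varrho_t(y,y')=\max_{0\le k\le t}e^{\lambda(t-k)}|y_k-y'_k|,\qquad D_t(y,r)=\{y'\in D:\varrho_t(y,y')<r\}.$$
Let $x\in S$, $z=(\om,x)$ and $y\in Y_n(z,D)$, and suppose that $z_t\in K$. We claim that
\begin{equation}\label{eq:loss}
\cH^m\{y'\in D_t(y,3s):y'_t\in K(z_t,N)\}\le\gamma\,\cH^m(D_t(y,s)).
\end{equation}

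For $y'\in D_t(y,3s)$ and $0\le k\le t$, the bound \eqref{eq:typ} and the fact that $z_t\in\Gamma_{L_0}$ give
$$\|y'_k-x_k\|\le\|y_k-x_k\|+\|y'_k-y_k\|\le\frac1{2n}+\frac12e^{-\lambda(t-k)/2}\le1 .$$
So Lemma \ref{Lem:hor}(c) applies to every subset of $D_t(y,3s)$, with $F^t_z=f^t_\om$ and $e^{2m\sigma}\le C$. On the plane $D$, the measures $\cH_z$ and $\cH^m$ are proportional by (V1). If $V$ denotes the set on the left of \eqref{eq:loss}, it follows that
\begin{equation}\label{eq:ratio}
\frac{\cH^m(V)}{\cH^m(D_t(y,s))}\le C\,\frac{\cH_{z_t}(\pi^uf^t_\om V)}{\cH_{z_t}(\pi^uf^t_\om D_t(y,s))}.
\end{equation}
By Step 1, $\pi^uf^t_\om V$ is covered by $\|\cdot\|_{z_t}$-balls of radii $L_0r_i$ in $E^u(z_t)$. So the numerator on the right is at most $L_0^m\beta$.

For the denominator, let $u\in E^u(z_t)$ satisfy $\|u-\pi^uy_t\|<s$. By Lemma \ref{Lem:hor}(b), $u=\pi^uF^t_zy'$ for some $y'\in D$, and $\|F^k_zy'-y_k\|<se^{-\lambda(t-k)}$ for $0\le k\le t$. Hence $F^k_zy'\in B_{z_k}(1)$, so that $F^k_zy'=y'_k$ and $y'\in D_t(y,s)$. The denominator is therefore at least $s^m$. By the choice of $\beta$, \eqref{eq:ratio} gives \eqref{eq:loss}.

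\emph{Step 3: the losses multiply.} Let $I=\{t_1<\dots<t_p\}\subset[N,n]$ be a set of times that are congruent modulo $N$. Let $S_I$ consist of those $x\in S$ for which $\Phi^t(\om,x)\in K$ for all $t\in I$, and let $Y_I$ be the union of their shadows. Put
$$U_j=\bigcup_{y\in Y_I}D_{t_j}(y,s)\qquad(1\le j\le p).$$
We show that $\cH^m(U_{j+1})\le\gamma\,\cH^m(U_j)$ for $j<p$.

Write $t=t_j$, and let $\Sigma$ be a maximal subset of $Y_I$ with mutual $\varrho_t$-distances at least $2s$. The balls $D_t(y,s)$, $y\in\Sigma$, are disjoint open subsets of $U_j$. In particular $\Sigma$ is countable.

Take $y''\in U_{j+1}$. Since $t_{j+1}\ge t+N$, there is $y'\in Y_I$ with $\varrho_t(y',y'')<se^{-\lambda N}$. By maximality, there is $y\in\Sigma$ with $\varrho_t(y,y')<2s$. Thus $y''\in D_t(y,3s)$. Choose $x,x'\in S_I$ whose shadows contain $y,y'$ respectively, with $x$ depending only on $y$. Then $x'_t\in K_{\te^t\om}$, and
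\begin{align*}
|x'_{t-k}-x_{t-k}|&\le2se^{-\lambda k}+2e^{-\ep n}\le e^{-\lambda k}\qquad(0\le k\le N),\\
|y''_t-x'_t|&\le se^{-\lambda N}+e^{-\ep n}\le e^{-\lambda N}.
\end{align*}
So $y''_t\in K(z_t,N)$, where $z=(\om,x)$. This shows that $U_{j+1}$ is covered by the sets on the left of \eqref{eq:loss}, one for each $y\in\Sigma$. Summing \eqref{eq:loss} over $\Sigma$ gives $\cH^m(U_{j+1})\le\gamma\,\cH^m(U_j)$.

Since $Y_I\subset U_p$, and $U_1$ lies in the unit ball of $D$ around $b$, we conclude that $\cH^m(Y_I)\le\gamma^{p-1}$.

\emph{Step 4: counting.} Let $p=\lceil\mu(K)n/(2N)\rceil$. By \eqref{eq:typ}, every $x\in S$ belongs to $S_I$ for some $I$ as above with $p$ elements. Each residue class has at most $n/N$ elements in $[N,n]$, so there are at most $N2^{n/N}$ such sets $I$. As $\gamma^p\le4^{-n/N}$, we get
$$\cH^m(Y)\le N2^{n/N}\gamma^{p-1}\le N\gamma^{-1}2^{-n/N}.$$
Compare this with \eqref{eq:vol} and let $n\to\infty$. We obtain $h'\le\Lambda+(6d+2m)\ep-(\log2)/N$. Neither $d$ nor $N$ depends on $h'$ or $\ep$. Hence $h(\mu|\bP)\le\Lambda-(\log2)/N$.
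\end{proof}

\section{The non-ergodic case}\label{SEC:6}

Let $\mu=\int\nu\,d\hat\mu(\nu)$ be the ergodic decomposition. Almost every $\nu$ satisfies our standing assumptions and gives full measure to $\Gamma$. By (E3) and Corollary \ref{Cor:Ruelle},
\begin{equation}\label{eq:dec}
h(\mu|\bP)=\int h(\nu|\bP)\,d\hat\mu(\nu)\le\int\Big(\int\Lambda\,d\nu\Big)d\hat\mu(\nu)=\int\Lambda\,d\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
Combine \eqref{eq:dec} with Proposition \ref{Prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
If the two ends of \eqref{eq:dec} are equal and finite, then $h(\nu|\bP)=\int\Lambda\,d\nu$ for almost every $\nu$. Let $Z$ be a leafwise null Borel set. This property does not involve the invariant measure, so Proposition \ref{Prop:gap} gives $\nu(Z)=0$ for almost every $\nu$. Hence $\mu(Z)=0$, and $\mu$ is a random SRB measure by \eqref{eq:SRB}.

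It remains to check the statement on finiteness. For ergodic $\mu$, it follows from Corollary \ref{Cor:Ruelle}. Assume (H5). Fix $d$ greater than the box-counting dimension of $A_*$, and fix $\chi>\int\log M\,d\bP$. Let $G$ be the set of $z\in\Gamma$ such that $A_\om\subset A_*$ and $\prod_{k=0}^{n-1}M(\te^k\om)\le e^{\chi n}$ for all large $n$. Almost every $\nu$ gives it positive measure.

Apply Lemma \ref{Lem:sep} to $\nu$, $G$ and any $h'<h(\nu|\bP)$. For large $n$, two points of $A_\om$ within distance $\rho e^{-\chi n}$ have $d_n\le\rho$. So $A_*$ contains at least $e^{nh'}$ points at mutual distance greater than $\rho e^{-\chi n}$, which forces $h'\le d\chi$. Thus $h(\nu|\bP)\le d\chi$ for almost every $\nu$, and $h(\mu|\bP)\le d\chi<\infty$ by (E3).
\end{proof}

\end{document}
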